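# The Souslin property of σ-compact semitopological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every σ-compact semitopological group has the Knaster property, and hence countable cellularity. No separation axiom is needed, and only the translations are assumed continuous. Every Hausdorff Lindelöf Σ semitopological group is ω-cellular, and so is every regular σ-countably compact one. We also prove separation-free theorems for paratopological groups and for separately continuous Mal'tsev operations. Three ZFC examples show that the remaining hypotheses cannot be dropped. Together these results decide every case of Question 1 in Reznichenko's paper *Almost paratopological groups*.

## 1. Introduction

No separation axioms are assumed unless stated. A group with a topology is:

- *semitopological* if its multiplication is separately continuous;
- *quasitopological* if it is semitopological and inversion is continuous;
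- *paratopological* if its multiplication is jointly continuous;
- *almost paratopological* [R] if it is semitopological and, whenever $e\notin\overline{\{g\}}$, some neighbourhood $U$ of $e$ satisfies $g\notin U^2$.

A *Mal'tsev operation* on $X$ is a map $m:X^3\to X$ with $m(x,y,y)=m(y,y,x)=x$. On a quasitopological group, $xy^{-1}z$ is a separately continuous Mal'tsev operation.

Throughout, $\kappa$ is an infinite cardinal; the main case is $\kappa=\omega$. A *$G_\kappa$-set* is an intersection of at most $\kappa$ open sets. A space is *$\kappa$-cellular* if every family $\lambda$ of $G_\kappa$-sets has a subfamily $\mu$ with $|\mu|\le\kappa$ and $\overline{\bigcup\mu}=\overline{\bigcup\lambda}$. It is *$\kappa^+$-Knaster* if among any $\kappa^+$ nonempty open sets there are $\kappa^+$ that meet pairwise. For $\kappa=\omega$ the latter is the *Knaster property*, and either condition implies the Souslin property (ccc).

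### Previous results

Tkachenko [T1] proved that σ-compact topological groups are ccc. Uspenskij extended this to Lindelöf Σ-groups, which are even ω-cellular (see [AT, Chapter 5]), and treated continuous Mal'tsev operations [U]. It is also known that σ-compact paratopological groups are ccc; see [AT, Section 5.7] and [T3].

Reznichenko and Uspenskij [RU] proved ω-cellularity for Tychonoff Lindelöf Σ or countably compact spaces with a separately continuous Mal'tsev operation. The strongest results we know under separate continuity are those of Reznichenko [R]:

1. A regular Σ-space of countable extent with a separately continuous Mal'tsev operation is ω-cellular.
2. A regular almost paratopological group $G$ is ω-cellular if $G^2$ is a Σ-space of countable extent. In particular, regular σ-compact almost paratopological groups are ccc.

Lin and Qi [LQ] extended the Lindelöf Σ case of (2) to arbitrary $\kappa$, again for regular almost paratopological groups.

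The proof of (2) passes to the set $\{(x,x^{-1}):x\in G\}$. For a $T_1$ semitopological group, this set is closed in $G^2$ exactly when $G$ is almost paratopological. Question 1 of [R] asks which hypotheses can be removed. In particular, it asks whether regular σ-compact semitopological groups are ccc.

### New results

A space is *initially $\kappa$-compact* if every open cover of size at most $\kappa$ has a finite subcover.

**Definition.** A space $X$ is a *$\Sigma_\kappa$-space* if there are a family $\mathcal S$ of at most $\kappa$ subsets of $X$ and a cover $\mathcal C$ of $X$ by initially $\kappa$-compact sets such that
$$C\in\mathcal C,\quad C\subset U,\quad U\text{ open}\quad\Longrightarrow\quad C\subset S\subset U\ \text{ for some }S\in\mathcal S.$$
It is a *strong* $\Sigma_\kappa$-space if the members of $\mathcal C$ can be chosen compact. A $\Sigma_\kappa$-space is *well separated* if it is regular, or if it is Hausdorff and strong.

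The members of $\mathcal C$ need not be closed, so continuous images of (strong) $\Sigma_\kappa$-spaces are (strong) $\Sigma_\kappa$-spaces. All σ-compact spaces and Lindelöf Σ-spaces are strong $\Sigma_\omega$-spaces. All σ-countably compact spaces and all $T_1$ Σ-spaces of countable extent are $\Sigma_\omega$-spaces.

**Theorem A.** *Let $G$ be a semitopological group.*

1. *If $G$ is a strong $\Sigma_\kappa$-space, then $G$ is $\kappa^+$-Knaster. In particular, every σ-compact semitopological group is ccc.*
2. *If $G$ is a well separated $\Sigma_\kappa$-space, then $G$ is $\kappa$-cellular and $\kappa^+$-Knaster. If moreover $\{e\}$ is a $G_\kappa$-set, then $G$ has a network of size at most $\kappa$.*

Thus both the word "almost paratopological" and the assumption on the square can be removed from Reznichenko's theorem: it is enough that $G$ itself be a Σ-space of countable extent. In its ccc corollary, regularity can be removed too.

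**Theorem B.** *A $\Sigma_\kappa$-space with a separately continuous Mal'tsev operation is $\kappa^+$-Knaster. If it is well separated, it is also $\kappa$-cellular.*

The regular case of the second assertion is essentially the result (1) above. What is new is the first assertion and the Hausdorff case.

**Theorem C.** *A paratopological group that is a $\Sigma_\kappa$-space is $\kappa$-cellular and $\kappa^+$-Knaster.*

**Theorem D.** *In ZFC there are abelian groups of the following kinds:*

1. *a Hausdorff countably compact almost paratopological group with $\mathfrak c$ pairwise disjoint nonempty open sets;*
2. *a compact $T_1$ quasitopological group that is not ω-cellular;*
3. *a σ-compact almost paratopological group that is not ω-cellular.*

These theorems answer Question 1 of [R] completely. Each entry below says whether every group of the given kind is **ccc / ω-cellular**.

| Hypothesis | semitopological | almost paratopological | quasitopological | paratopological |
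|---|---|---|---|---|
| regular and σ-countably compact | yes / yes | yes / yes | yes / yes | yes / yes |
| Hausdorff and σ-compact | yes / yes | yes / yes | yes / yes | yes / yes |
| σ-compact | yes / no | yes / no | yes / no | yes / yes |
| σ-countably compact | no / no | no / no | yes / no | yes / yes |

The counterexamples in the last row are countably compact. That row therefore also gives the answer for countably compact groups and for countable unions of closed countably compact sets. The remaining item of the question concerns Lindelöf Σ semitopological groups. These are always ccc, and they are ω-cellular if Hausdorff. By Theorem D(2), $T_1$ is not enough for the latter.

## 2. Elementary submodels

Let $X$ be a $\Sigma_\kappa$-space with witnesses $\mathcal S$ and $\mathcal C$. When $X$ is assumed strong, we take the members of $\mathcal C$ compact.

**Lemma 1.** *Let $x\in X$, and let $\mathcal B$ be a filter base on $X$ of size at most $\kappa$. Suppose every $B\in\mathcal B$ meets every $S\in\mathcal S$ that contains $x$. Then $\bigcap_{B\in\mathcal B}\overline B\ne\emptyset$.*

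*Proof.* Take $C\in\mathcal C$ containing $x$. Each $\overline B$ meets $C$, for otherwise $C\subset S\subset X\setminus\overline B$ for some $S\in\mathcal S$. So the sets $\overline B\cap C$ have the finite intersection property, and initial $\kappa$-compactness of $C$ applies. ∎

By a *model* we mean an elementary submodel $M$ of a sufficiently large $H(\chi)$ such that $|M|=\kappa$, $\kappa+1\subset M$, and $M$ contains $X$, its topology, $\mathcal S$, and the algebraic operation under discussion. A model can be chosen to contain any further prescribed object. Every element of $M$ of cardinality at most $\kappa$ is a subset of $M$; in particular, $\mathcal S\subset M$.

Fix a model $M$, and let $\tau_M$ be the family of open sets that belong to $M$. Closures are always taken in the original topology. For $x\in X$ put
$$\mathcal A_x=\{A\in M: x\in A\subset X\}.$$
A set $D\subset X\cap M$ *approximates* $x$ if it meets every member of $\mathcal A_x$. By elementarity, $A\cap M$ approximates $x$ for each $A\in\mathcal A_x$.

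The next lemma is a version of property (P) of [U, RU] and property $(\mathrm U_s)$ of [R].

**Lemma 2.** *If $D$ approximates $x$, there is $y\in\overline D$ such that*
$$y\in U\in\tau_M\quad\Longrightarrow\quad x\in U.\tag{1}$$

*Proof.* Lemma 1 gives $y\in\bigcap_{A\in\mathcal A_x}\overline{A\cap D}$. If $U\in\tau_M$ and $x\notin U$, then $X\setminus U$ is a closed member of $\mathcal A_x$, so $y\notin U$. ∎

For $a\in X\cap M$ put
$$Q(a)=\bigcap\{U:a\in U\in\tau_M\},\qquad R(a)=\bigcap\{\overline U:a\in U\in\tau_M\}.$$
We consider two conditions, the first of which implies the second.

**(Q)** Whenever $D$ approximates $x$, we have $x\in\overline{\bigcup_{a\in D}Q(a)}$.

**(R)** Whenever $D$ approximates $x$, we have $x\in\overline{\bigcup_{a\in D}R(a)}$.

**Lemma 3.** *If (Q) holds for every model, then $X$ is $\kappa$-cellular. If (R) holds for every model, then $X$ is $\kappa^+$-Knaster.*

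*Proof.* Let $\lambda$ be a family of $G_\kappa$-sets, and take a model containing $\lambda$. The set $D=(\bigcup\lambda)\cap M$ approximates every point of $\bigcup\lambda$. Each $a\in D$ lies in some $F\in\lambda\cap M$. This $F$ is an intersection of members of $\tau_M$, so $Q(a)\subset F$. Now (Q) gives $\bigcup\lambda\subset\overline{\bigcup(\lambda\cap M)}$, which proves the first assertion.

For the second, let $U_\alpha$ be open and $x_\alpha\in U_\alpha$ for $\alpha<\kappa^+$. Call $J\subset\kappa^+$ *linked* if the sets $U_\alpha$, $\alpha\in J$, meet pairwise. Suppose all linked sets have size at most $\kappa$. Take a model containing both sequences, choose $\delta\in\kappa^+\setminus M$, and put
$$D=\{x_\alpha:\alpha\in\kappa^+\cap M,\ U_\alpha\cap U_\delta=\emptyset\}.$$

We claim that $D$ approximates $x_\delta$. Given $A\in\mathcal A_{x_\delta}$, choose in $M$ a maximal linked subset $J$ of $\{\alpha:x_\alpha\in A\}$. Since $|J|\le\kappa$, we have $J\subset M$, so $\delta\notin J$. By maximality, $U_\alpha\cap U_\delta=\emptyset$ for some $\alpha\in J$. Then $x_\alpha\in A\cap D$, as claimed.

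By (R), $U_\delta$ meets $R(x_\alpha)\subset\overline{U_\alpha}$ for some $\alpha\in M$ with $U_\alpha\cap U_\delta=\emptyset$. This is impossible, since $U_\delta$ is open. ∎

Write $x\approx x'$ if there are no disjoint $U,U'\in\tau_M$ with $x\in U$ and $x'\in U'$. This relation is reflexive and symmetric, so its transitive closure $\sim$ is an equivalence relation. Note that (1) implies $x\approx y$.

**Lemma 4.** *If $X$ is well separated, $a\in X\cap M$ and $x\sim a$, then $x\in Q(a)$.*

*Proof.* It suffices to show that $x\not\approx x'$ whenever $x\in Q(a)$ and $x'\notin Q(a)$. Choose $U\in\tau_M$ with $a\in U$ and $x'\notin U$.

If $X$ is regular, elementarity gives $V\in\tau_M$ with $a\in V\subset\overline V\subset U$. The sets $V$ and $X\setminus\overline V$ separate $x$ from $x'$.

Suppose $X$ is Hausdorff and strong. Take $C\in\mathcal C$ containing $x'$. The compact set $C\setminus U$ misses $a$, so there are disjoint open sets $V\ni a$ and $O\supset C\setminus U$. Choose $S\in\mathcal S$ with $C\subset S\subset U\cup O$. Then $a$ and $S\setminus U$ have disjoint open neighbourhoods. Since $a,S,U\in M$, such neighbourhoods exist in $\tau_M$. The first contains $x$ and the second contains $x'$. ∎

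## 3. Proof of Theorem A

Let $G$ be a semitopological group that is a $\Sigma_\kappa$-space. Fix a model $M$ and put $H=\overline{G\cap M}$. Since $G\cap M$ is a subgroup, separate continuity shows that $H$ is a subsemigroup containing $e$. By Lemma 2,
$$\text{every }{\sim}\text{-class meets }H.\tag{2}$$

We do not know that $H$ is closed under inversion or that $\sim$ is a congruence. The key point is that the following cancellation law holds nevertheless.

**Lemma 5.** *If $x\sim x'$ and $h\in H$, then $hx\sim hx'$ and $xh\sim x'h$. If $x\sim y$ and $y\in H$, then $y^{-1}x\sim e$.*

*Proof.* For the first assertion we may assume $x\approx x'$. Suppose $hx\in U$ and $hx'\in U'$, where $U,U'\in\tau_M$ are disjoint. The neighbourhood $Ux^{-1}\cap U'(x')^{-1}$ of $h$ contains some $a\in G\cap M$. Then $a^{-1}U$ and $a^{-1}U'$ are disjoint members of $\tau_M$ containing $x$ and $x'$, a contradiction. So $hx\approx hx'$. Right multiplication is symmetric.

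Next we show that
$$h,h'\in H,\quad h\sim h',\quad g\in G\quad\Longrightarrow\quad hg\sim h'g.\tag{3}$$
By (2), choose $k\in H$ with $k\sim g$. Three applications of the first assertion give $hg\sim hk\sim h'k\sim h'g$.

Now let $x\sim y\in H$. By (2), choose $z\in H$ with $z\sim y^{-1}$. Then $zy\in H$, and right multiplication by $y$ gives $zy\sim e$. Apply (3) with $h=e$, $h'=zy$ and $g=y^{-1}x$, and then use the first assertion:
$$y^{-1}x\ \sim\ (zy)(y^{-1}x)\ =\ zx\ \sim\ zy\ \sim\ e.\qquad∎$$

*Proof of Theorem A(2).* Let $D$ approximate $x$. By Lemma 2 there is $y\in\overline D\subset H$ with $y\sim x$. Put $t=y^{-1}x$. Lemma 5 gives $t\sim e$, and then $at\sim a$ for every $a\in D$. By Lemma 4, $at\in Q(a)$. Right translation by $t$ is continuous, so
$$x=yt\in\overline{Dt}\subset\overline{\bigcup_{a\in D}Q(a)}.$$
Thus (Q) holds, and Lemma 3 gives both chain conditions.

Suppose also that $\{e\}$ is a $G_\kappa$-set. Then $Q(e)=\{e\}$. If $x\sim y\in H$, Lemmas 4 and 5 give $x=y$. By (2), all $\sim$-classes are singletons. So any two distinct points have disjoint neighbourhoods in $\tau_M$.

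Let $W$ be open, and let $x\in W\cap C$ with $C\in\mathcal C$. The set $C\setminus W$ is initially $\kappa$-compact and $|\tau_M|\le\kappa$. Hence there are disjoint $U,O\in\tau_M$ with $x\in U$ and $C\setminus W\subset O$. Choose $S\in\mathcal S$ with $C\subset S\subset W\cup O$. Then $x\in S\cap U\subset W$. Therefore $\{S\cap U:S\in\mathcal S,\ U\in\tau_M\}$ is a network. ∎

To remove the separation axiom we use the Hausdorff reflection of a semitopological group, studied by Tkachenko [T2]. We prove what we need.

**Lemma 6.** *Every semitopological group $G$ has an open continuous homomorphism $\pi$ onto a Hausdorff semitopological group such that disjoint open sets have disjoint images.*

*Proof.* Put
$$N=\{h\in G:\overline W h=\overline W\text{ for every open }W\subset G\}.$$
This is a subgroup. It is normal because $\overline Wghg^{-1}=\overline{Wg}\,hg^{-1}=\overline W$ for $h\in N$. The quotient map $\pi:G\to G/N$ is open, and $G/N$ is semitopological. If $U,U'$ are disjoint and open, then $UN\subset\overline U$ misses $U'$, so $\pi(U)\cap\pi(U')=\emptyset$.

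Suppose $x,x'$ have no disjoint neighbourhoods, and put $h=x^{-1}x'$. By left translation, the same is true of $w$ and $wh$ for every $w$. Hence $Wh\subset\overline W$, and so $\overline Wh\subset\overline W$, for every open $W$. By symmetry this also holds for $h^{-1}$, so $h\in N$. Thus points in different cosets have disjoint open neighbourhoods, and the images of these are disjoint and open. So $G/N$ is Hausdorff. ∎

*Proof of Theorem A(1).* The group $\pi(G)$ is a Hausdorff strong $\Sigma_\kappa$-space, so it is $\kappa^+$-Knaster by part (2). Two open subsets of $G$ meet whenever their images do. Hence $G$ is $\kappa^+$-Knaster. ∎

## 4. Proof of Theorem B

We use the same points $m(a,y,x)$, up to symmetry, as in [R]. Fix a model, let $D$ approximate $x$, and take $y\in\overline D$ as in Lemma 2. For $a\in D$ put $u_a=m(a,y,x)$. Continuity in the first variable gives
$$x=m(y,y,x)\in\overline{\{u_a:a\in D\}}.$$

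We claim that $u_a\in R(a)$. Let $a\in U\in\tau_M$. The set $O=\{b:m(a,b,y)\in U\}$ is an open neighbourhood of $y$, so $y\in\overline{O\cap M}$. For $b\in O\cap M$, the set $\{v:m(a,b,v)\in U\}$ belongs to $\tau_M$ and contains $y$. By (1), it contains $x$. Thus $m(a,b,x)\in U$ for all $b\in O\cap M$. Continuity in the second variable gives $u_a\in\overline U$, proving the claim. So (R) holds.

Every point of $R(a)$ is $\approx$-related to $a$. If $X$ is well separated, Lemma 4 therefore gives $R(a)\subset Q(a)$, and (Q) holds as well. Lemma 3 completes the proof. ∎

## 5. Proof of Theorem C

Let $G$ be a paratopological group that is a $\Sigma_\kappa$-space, and fix a model $M$. Let $\mathcal N$ be the family of open neighbourhoods of $e$, and put $\mathcal V=\mathcal N\cap M$ and $Q=Q(e)$. Joint continuity and elementarity give
$$Q=\bigcap_{V\in\mathcal V}V^n\qquad(n\ge1).$$
In particular, $QQ\subset Q$. Also $Q(a)=aQ$ for $a\in G\cap M$.

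For $z\in G$ put $\mathcal T_z=\{S^{-1}:z^{-1}\in S\in\mathcal S\}$, a nonempty subfamily of $\mathcal A_z$. We use Lemma 1 in the following form.

**(∗)** *If $\mathcal B$ is a filter base of size at most $\kappa$ whose members meet all members of $\mathcal T_z$, then some point $u$ lies in $BW$ for all $B\in\mathcal B$ and $W\in\mathcal N$.*

Indeed, Lemma 1 gives $u$ with $u^{-1}\in\overline{B^{-1}}$ for all $B$. Then $Wu^{-1}$ meets $B^{-1}$, which means $u\in BW$.

**Step 1: $Q^{-1}\subset\overline Q$.**

Fix $q\in Q$ and $W\in\mathcal N$. For each $A\in M$ with $(q,W)\in A\subset G\times\mathcal N$, let $B_A$ be the projection of $A\cap M$ to $G$. By elementarity these sets form a filter base, and each meets every member of $\mathcal T_q$. By (∗), there is $d$ lying in $B_AV$ for all such $A$ and all $V\in\mathcal V$. Taking $A=V\times\mathcal N$ gives $d\in V^2$. Hence $d\in Q$.

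We claim that
$$qV\cap W\cap T\ne\emptyset\qquad(V\in\mathcal V,\ T\in\mathcal T_d).$$
Otherwise $(q,W)$ lies in the set
$$A=\{(q',W')\in G\times\mathcal N:q'V\cap W'\cap T=\emptyset\},$$
which belongs to $M$. So $d\in q'V$ for some $(q',W')\in A\cap M$. But $d\in T$, and $d\in Q\subset W'$ because $W'\in\mathcal V$. This contradicts $(q',W')\in A$.

Apply (∗) to $\{qV\cap W:V\in\mathcal V\}$. The resulting point lies in $W^2$ and in every $qV^2$, hence in $qQ\cap W^2$. So $q^{-1}W^2$ meets $Q$. Since $W$ was arbitrary, $q^{-1}\in\overline Q$.

**Step 2: if $D$ approximates $x$, then $xQ\cap yQ\ne\emptyset$ for some $y\in\overline D$.**

Apply (∗) to $\{A\cap D:A\in\mathcal A_x\}$, with $z=x$. We obtain $d$ such that each set
$$D_V=\{a\in D:d\in aV\},\qquad V\in\mathcal V,$$
approximates $x$. These sets form a filter base, so Lemma 1 gives $y\in\bigcap_V\overline{D_V}$.

Fix $V\in\mathcal V$ and $T\in\mathcal T_d$, and choose $a\in D_V\cap yV$. The set
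$$A=\{x'\in G:x'V\cap aV\cap T=\emptyset\}$$
belongs to $M$. It misses $D_V$, since $d\in a'V\cap aV\cap T$ for all $a'\in D_V$. Hence $x\notin A$. As $aV\subset yV^2$, it follows that $xV\cap yV^2\cap T\ne\emptyset$.

Now (∗), applied to $\{xV\cap yV^2:V\in\mathcal V\}$, gives a point of $\bigcap_{V\in\mathcal V}(xV^2\cap yV^3)=xQ\cap yQ$.

**Conclusion.** If $D$ approximates $x$, the two steps give
$$x\in\overline D\,QQ^{-1}\subset\overline D\,\overline Q\subset\overline{DQ}.$$
This is (Q), and Lemma 3 applies. ∎

## 6. Proof of Theorem D

### 6.1. A Hausdorff countably compact group of cellularity $\mathfrak c$

As in the usual constructions of countably compact groups, we assign to each countably infinite set a new free generator that provides its accumulation point. We arrange that an open "positive cone" carries a forest whose subtrees are open.

Let $G$ be the free abelian group with basis $(e_i)_{i<\mathfrak c}$. For $F\subset\mathfrak c$, let $G_F$ be the subgroup generated by $\{e_i:i\in F\}$. Since $\mathfrak c^\omega=\mathfrak c$ and $\operatorname{cf}\mathfrak c>\omega$, we can list all countably infinite subsets of $G$ as $(A_i)_{i\in I}$, where $I\subset\mathfrak c$ consists of odd ordinals and $A_i\subset G_{\{j:\,j<i\}}$.

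**Ultrafilters.** A free ultrafilter $p$ is a *weak P-point* if, for each countable family of free ultrafilters different from $p$, some member of $p$ belongs to none of them. We need three facts.

- Weak P-points on $\omega$ exist in ZFC (Kunen [K]). Using an almost disjoint family of size $\mathfrak c$, we see that each $A_i$ belongs to at least $\mathfrak c$ weak P-points on $G$.
- Countably many distinct weak P-points $u_n$ have pairwise disjoint members. Indeed, choose $Z_n\in u_n$ belonging to no other $u_k$, and take $Z_n\setminus\bigcup_{k<n}Z_k$.
- If a map of a set into itself fixes an ultrafilter, then its set of fixed points belongs to that ultrafilter [HS, Theorem 3.35].

Recursively choose weak P-points $p_i\ni A_i$, for $i\in I$, so that $p_i\ne g\pm p_j$ for all $g\in G$ and all $j<i$ in $I$. This is possible because, for fixed $j$, only countably many $g$ satisfy $A_i\in g\pm p_j$.

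Put $s_i=e_i+p_i$. The ultrafilters $g\pm s_i$ are distinct for distinct choices of $g$, the sign and $i$. For different indices this follows from the construction. For equal indices it follows from the third fact, since a nonidentity map $x\mapsto h\pm x$ has at most one fixed point.

For each countable $F\subset\mathfrak c$ we can therefore fix a pairwise disjoint family of sets
$$Z_F^+(g,i)\in g+s_i,\qquad Z_F^-(g,i)\in g-s_i\qquad(g\in G_F,\ i\in I\cap F).$$

**The topology.** Declare $U\subset G$ open if $U\in g+s_i$ for all $g\in U$ and $i\in I$. This topology is translation invariant, so $G$ is semitopological. The ultrafilter $p_i$ converges to $-e_i$, so every neighbourhood of $-e_i$ contains infinitely many points of $A_i$. Hence $G$ is countably compact.

**The cone.** Let $\prec$ be the transitive closure of the relation "$i\in I$ and $j$ lies in the support of a member of $A_i$" between $j$ and $i$. Then $j\prec i$ implies $j<i$, and each set ${\downarrow}i=\{j:j\preceq i\}$ is countable. Put
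$$\sigma(g)=\bigcup_{i\in\operatorname{supp}g}{\downarrow}i.$$
Let $P$ consist of those $g$ whose coefficients at all $\prec$-maximal elements of $\operatorname{supp}g$ are positive. In particular, $0\in P$. We have
$$g,h\in P\quad\Longrightarrow\quad g+h\in P\ \text{ and }\ \sigma(g+h)=\sigma(g)\cup\sigma(h).\tag{4}$$
Indeed, at a maximal element of $\operatorname{supp}g\cup\operatorname{supp}h$, both coefficients are nonnegative and one is positive. So these elements are exactly the maximal elements of $\operatorname{supp}(g+h)$.

For $a\in A_i$ we have $e_i+a\in P$ and $\sigma(e_i+a)={\downarrow}i$. Consequently,
$$g\in P,\quad h\in g+e_i+A_i\quad\Longrightarrow\quad h\in P\ \text{ and }\ \sigma(h)=\sigma(g)\cup{\downarrow}i.\tag{5}$$
In particular, $P$ is open.

**Cellularity.** For $g\in P$ and $i\in I$ put
$$T(g,i)=(g+e_i+A_i)\cap Z^+_{\sigma(g)\cup{\downarrow}i}(g,i).$$
This set belongs to $g+s_i$. These subsets of $P$ are pairwise disjoint. For if $h\in T(g,i)\cap T(g',i')$, then by (5) both subscripts equal $\sigma(h)$, and so $(g,i)=(g',i')$.

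Call $g$ the *parent* of every point of every $T(g,i)$. Each point has at most one parent. Let $U_g$ consist of $g$ and all its descendants; this set is open. If $U_g$ meets $U_h$, uniqueness of parents gives $g\in U_h$ or $h\in U_g$.

For $j\notin I$ the point $e_j$ has no parent, by (5), because $\sigma(e_j)=\{j\}$. So the $\mathfrak c$ open sets $U_{e_j}$, $j\notin I$, are pairwise disjoint.

**$G$ is Hausdorff.** Let $g\ne h$. After a translation we may assume $g,h\in P$. We cannot have both $g\in U_h$ and $h\in U_g$: then $g-h$ and $h-g$ would lie in $P$, and (4) would give $\sigma(g-h)=\emptyset$. Say $g\notin U_h$.

If $v\in U_g\setminus U_h$, uniqueness of parents gives $T(v,i)\setminus\{h\}\subset U_g\setminus U_h$ for all $i\in I$. Thus $U_g\setminus U_h$ is open. This set and $U_h$ separate $g$ from $h$.

**$G$ is almost paratopological.** Let $g\ne0$ and $F=\sigma(g)$. Let $Z^+$ be the union of all the sets $Z_F^+(h,i)$, define $Z^-$ likewise, and put $Y=Z^+\cap(g-Z^-)$. Then
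$$Y\cap(g-Y)\subset Z^+\cap Z^-=\emptyset.$$
For $h\in G_F$ and $i\in I\cap F$ we have $Y\in h+s_i$, since $Z^+\in h+s_i$ and $Z^-\in(g-h)-s_i$. Put
$$V=\bigl(P\cap(\{0\}\cup Y\cup(G\setminus G_F))\bigr)\setminus\{g\}.$$

To see that $V$ is open, let $h\in V$ and $i\in I$. If $h\in G_F$ and $i\in F$, then $(P\cap Y)\setminus\{g\}\in h+s_i$. Otherwise, since $F$ is downward closed under $\prec$, (5) gives $h+e_i+A_i\subset P\setminus G_F\subset V$. So $V$ is an open neighbourhood of $0$.

Suppose $g=v+v'$ with $v,v'\in V$. By (4), both $v$ and $v'$ lie in $G_F$. Neither is $0$, because $g\notin V$. So both lie in $Y$, contradicting $Y\cap(g-Y)=\emptyset$. Hence $g\notin V+V$. This proves D(1). ∎

### 6.2. A compact $T_1$ quasitopological group

In $G=\mathbb R^2$ consider the disjoint arcs
$$X=\{(r,r^2):0\le r\le1\},\qquad Y=\{(r,2r^2+1):0\le r\le1\}.$$
Take as a subbase for the closed sets all sets of the following types:

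- (i) $F\times\mathbb R$, where $F\subset\mathbb R$ is compact;
- (ii) $\{r\}\times F$, where $r\in\mathbb R$ and $F\subset\mathbb R$ is compact;
- (iii) $g+\varepsilon(Y\cup X')$, where $g\in G$, $\varepsilon=\pm1$ and $X'\subset X$ is arbitrary.

This subbase contains all singletons and is invariant under translations and inversion. So $G$ is a $T_1$ quasitopological group.

The complement of a point is a countable union of sets of types (i) and (ii), so points are $G_\delta$-sets. The closure of any $X'\subset X$ is contained in $Y\cup X'$. Hence the singletons of $X$ show that $G$ is not ω-cellular.

For compactness we use Alexander's subbase lemma. Let $\mathcal F$ be a nonempty family of subbasic closed sets with the finite intersection property. If some finite subfamily has finite intersection, then $\bigcap\mathcal F\ne\emptyset$. So assume that all finite subfamilies have infinite intersection. If $\mathcal F$ has no member of type (iii), Euclidean compactness gives $\bigcap\mathcal F\ne\emptyset$.

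Suppose $\mathcal F$ has a member of type (iii). A set of type (iii) meets a set of type (ii) in a finite set. Two sets of type (iii) with different pairs $(g,\varepsilon)$ also have finite intersection, because the four parabolas involved are distinct. Thus $\mathcal F$ has no member of type (ii), and all its members of type (iii) have the same pair $(g,\varepsilon)$.

The compact sets $F$ from the members of type (i), together with the projection of $g+\varepsilon Y$ to the first axis, have the finite intersection property. So they have a common point $r$. The point of $g+\varepsilon Y$ with first coordinate $r$ lies in $\bigcap\mathcal F$. This proves D(2). ∎

### 6.3. A σ-compact almost paratopological group

Let $T=2^\omega$. An *$n$-cell* is a subset of $T$ obtained by fixing the first $n$ coordinates. Let $G$ be the free abelian group with basis $\{[t]_l:t\in T,\ l\in\omega\}$. Write $g_l(t)$ for the coefficient of $[t]_l$ in $g$, and put $g_l(J)=\sum_{t\in J}g_l(t)$. Define
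$$E_t=\{g:g_0(t)=0\},\qquad W_n=\{g:g_l(J)\ge0\text{ for all }l\ge1\text{ and all }n\text{-cells }J\}.$$
These are submonoids of $G$.

An *$n$-witness for $t$ in $g$* is a pair $(l,s)$ such that $l\ge1$, the point $s\ne t$ lies in the $n$-cell of $t$, and $g_l(s)>0$. Put
$$V_n=\{g\in W_n:\text{every }t\text{ with }g_0(t)\ne0\text{ has an }n\text{-witness in }g\}.$$
Give $G$ the topology generated by all translates of the sets $E_t$, $W_n$ and $V_n$. Then $G$ is semitopological.

Let $P$ consist of those $g$ with $g_0=0$ and all coefficients nonnegative. Since supports are finite,
$$P=\bigcap_tE_t\cap\bigcap_nW_n=\bigcap_nV_n.$$

**$G$ is almost paratopological.** Each generating set $U$ satisfies $U+P\subset U$, so every neighbourhood of $0$ contains $P$. If $0\notin\overline{\{g\}}$, then $g\notin P$. So $g\notin U=U+U$ for one of the open submonoids $U=E_t$ or $U=W_n$.

**$G$ is not ω-cellular.** The sets $[t]_0+P$, $t\in T$, are $G_\delta$-sets. The open set $[t]_0+E_t$ contains $[t]_0+P$ and misses all the others.

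**$G$ is σ-compact.** Let $L_{j,k}$ consist of all sums of at most $j$ terms $\pm[t]_0$ and at most $k$ terms $\pm[t]_l$ with $1\le l\le k$. These sets cover $G$.

*Claim.* Every ultrafilter on $L_{j,k}$ converges to a point of $L_{j,k}$ or, if $j\ge1$, to a point of $L_{j-1,k+j}$.

Given the claim, the sets defined by $K_{0,k}=L_{0,k}$ and $K_{j,k}=L_{j,k}\cup K_{j-1,k+j}$ are compact, by induction on $j$. So $G$ is σ-compact.

To prove the claim, fix an ultrafilter $p$ on $L_{j,k}$; "almost all" refers to $p$. Choose for each $g\in L_{j,k}$ a representation
$$g=\sum_{i=1}^r\varepsilon_i[t_i]_{l_i}$$
as in the definition of $L_{j,k}$. On a set in $p$, the numbers $r,\varepsilon_i,l_i$ are constant and only the points $t_i=t_i(g)$ vary. Let $s_i=\lim_pt_i$ in $T$.

Let $\Delta$ be the set of those $i$ for which $l_i=0$ and $t_i\ne s_i$ for almost all $g$. If $i\in\Delta$ and $t\in T$ is fixed, then $t_i\ne t$ for almost all $g$. Put
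$$y=\sum_{i\notin\Delta}\varepsilon_i[s_i]_{l_i}-\sum_{i\in\Delta}[s_i]_{k+1}.$$
If $\Delta=\emptyset$, then $y\in L_{j,k}$. Otherwise $j\ge1$ and $y\in L_{j-1,k+j}$. For almost all $g$, the difference $d=g-y$ equals
$$d=\sum_{i\in\Delta}\bigl(\varepsilon_i[t_i]_0+[s_i]_{k+1}\bigr)+\sum_{i:\,l_i\ge1}\varepsilon_i\bigl([t_i]_{l_i}-[s_i]_{l_i}\bigr).$$
Hence, for each fixed $t$ and $n$, we have $d\in E_t\cap W_n$ for almost all $g$.

To prove $p\to y$, it suffices to show that if $U$ is one of $E_t,W_n,V_n$ and $h\in U$, then $h+d\in U$ for almost all $g$. For the submonoids $E_t$ and $W_n$ this is now clear. Let $h\in V_n$. Then $h+d\in W_n$ for almost all $g$, and it remains to find witnesses for finitely many points, of two kinds.

- *Points $t$ with $h_0(t)\ne0$.* Let $(l,s)$ be an $n$-witness for $t$ in $h$. Choose $n'\ge n$ such that the $n'$-cell $J$ of $s$ misses $t$ and satisfies $h_l(J)>0$. For almost all $g$ we have $d\in W_{n'}$, so $(h+d)_l(J)>0$. Some point of $J$ then provides an $n$-witness for $t$ in $h+d$.

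- *Points $t_i$ with $i\in\Delta$.* Let $J$ be the $n$-cell of $s_i$. The function $(h+d)_{k+1}$ is the same for almost all $g$, and its sum over $J$ is at least $h_{k+1}(J)+1\ge1$. So it is positive at some fixed $s\in J$. For almost all $g$ we have $t_i\in J\setminus\{s\}$, and then $(k+1,s)$ is an $n$-witness for $t_i$ in $h+d$.

Thus $h+d\in V_n$ for almost all $g$. This proves the claim and D(3). ∎

**Remark.** No example for D(3) can be $T_1$. By [R], a $T_1$ almost paratopological group $G$ is a continuous image of a Hausdorff quasitopological group that embeds as a closed subspace of $G^2$. If $G$ is σ-compact, so is that group. It is then ω-cellular by Theorem A(2), and hence so is $G$.

## References

[AT] A. V. Arhangel'skii and M. G. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.

[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, de Gruyter, 1998.

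[K] K. Kunen, Weak P-points in $\mathbb N^*$, in *Topology (Budapest, 1978)*, Colloq. Math. Soc. János Bolyai 23, North-Holland, 1980, 741–749.

[LQ] F. Lin and X. Qi, Some generalized metric properties of $n$-semitopological groups, arXiv:2406.06927.

[R] E. Reznichenko, Almost paratopological groups, arXiv:2306.06241.

[RU] E. A. Reznichenko and V. V. Uspenskij, Pseudocompact Mal'tsev spaces, *Topology Appl.* 86 (1998), 83–104.

[T1] M. G. Tkachenko, The Souslin property in free topological groups on bicompacta, *Mat. Zametki* 34 (1983), 601–607.

[T2] M. Tkachenko, Axioms of separation in semitopological groups and related functors, *Topology Appl.* 161 (2014), 364–376.

[T3] M. Tkachenko, Applications of the reflection functors in paratopological groups, *Topology Appl.* 192 (2015), 176–187.

[U] V. V. Uspenskij, The Mal'tsev operation on countably compact spaces, *Comment. Math. Univ. Carolin.* 30 (1989), 395–402.
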